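\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Zee}{\mathcal Z}
\newcommand{\Orth}{\mathcal O}
\newcommand{\Cone}{\mathcal C}
\newcommand{\Dens}{\mathcal D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Higher-dimensional continued fractions]{A short proof of mixing and analyticity for higher-dimensional continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Lukyanenko and Vandehey, which provides finite range, exactness, continued fraction mixing, a Kuzmin-type estimate, and a piecewise-analytic invariant density for continued fractions in $\R^d$, including complex, quaternionic, and octonionic ones. The proof needs no case analysis, no general theorems on fibred systems, and no spectral theory. It also removes the unit-generation and remoteness hypotheses and gives exponential rates.
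\end{abstract}

\maketitle

\section{Introduction}

The digits of the regular continued fraction (CF)
\[
x=\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}}
\]
are read off by iterating the Gauss map $x\mapsto 1/x-\lfloor 1/x\rfloor$. Every branch of this map is onto, which is a large part of why its ergodic theory is accessible. In higher dimensions some branches are not onto. One must then control the images of the branches, and show that no part of the domain is cut off from the rest.

Lukyanenko and Vandehey \cite{LV} did this for a family of Iwasawa CFs in $\R^d$. We reprove their main theorem in a stronger form, Theorem \ref{thm:main}. Here is a special case.

\begin{thm}
The CF map of the Hurwitz quaternions is exact and has a piecewise-analytic invariant density. It is continued fraction mixing and satisfies a Kuzmin-type theorem, both with exponential rates.
\end{thm}

The proof in \cite{LV} describes the faces of the fundamental domain using a theorem of Conway and Sloane, and follows their images through up to five types of spheres and hyperplanes. It then verifies eight conditions in order to invoke theorems of Nakada, Nakada--Natsui, and Schweiger. Analyticity is proved separately with compact positive operators, following Hensley \cite{Hensley} and Bandtlow--Jenkinson \cite{BJ}.

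Our main tool is a single change of variable in the polynomials $\alpha|x|^2-2b\cdot x+\gamma$, which we use three times. Applied to the equation of a sphere or hyperplane, it gives a finite Markov partition. Applied to the equation of a rational point, it is Euclid's algorithm, and shows that every open set eventually covers the whole domain. Applied to the constant $1$, it shows that the Jacobians of all inverse branches are a fixed power of quadratic polynomials, so that analyticity follows from bounded distortion. The mixing statements all come from one elementary estimate, Proposition \ref{prop:converge}.

Several of these ideas have a history. Finiteness of the orbit of a rational circle under a complex CF map is due to Bosma--Gruenewald \cite{BG} and Hines \cite{Hines}. Kalle--S\'elley--Thuswaldner \cite{KST} used circles of fixed discriminant to prove finite range for rational shifts of the Hurwitz CF. The closest work to our Section \ref{sec:range} is that of Park \cite{Park}: our Lemmas \ref{lem:forms} and \ref{lem:walls} are $d$-dimensional versions of \cite[Lemma 2.1 and Proposition 2.2(i)]{Park}, and a planar counterpart of Proposition \ref{prop:cover} is contained in \cite[Theorem 1.3(i)]{Park}. For the Euclidean imaginary quadratic fields, Ei--Nakada--Natsui \cite{ENN} proved finite range and Kim--Lee--Lim \cite{KLL} proved a spectral gap. The proof of Proposition \ref{prop:converge} adapts the coupling argument of Korepanov--Kosloff--Melbourne \cite[\S3]{KKM}; see also Zweim\"uller \cite{Zwei}. Normal families were used to obtain analytic densities for conformal systems by Mauldin--Przytycki--Urba\'nski \cite{MPU}. Our contribution is to reduce the whole theorem, in every dimension, to these few steps. We prove each step here and use no result from the works just cited.

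\subsection{General Assumptions and Results}

We work in $\R^d$, $d\ge1$, which includes $\CC$, $\mathbb H$, and $\mathbb O$ as the cases $d=2,4,8$. An \emph{inversion} is a map $\iota x=\Orth x/|x|^2$ with $\Orth$ orthogonal. Both $\iota$ and $\iota^{-1}$ are inversions, and every inversion satisfies
\begin{equation}\label{eq:inv}
|\iota x|=\frac1{|x|},\qquad |\iota x-\iota y|=\frac{|x-y|}{|x||y|}.
\end{equation}
Let $\Zee\subset\R^d$ be a lattice of full rank, and let $K$ be its Dirichlet region. Thus $\overline K$ is the convex polytope
\[
\overline K=\{x: |z|^2-2z\cdot x\ge0\text{ for all }z\in\Zee\},
\]
and boundary points are assigned so that the \emph{tiles} $K+a$, $a\in\Zee$, partition $\R^d$. Write $[x]=a$ when $x\in K+a$, and put $\rho=\sup_{x\in K}|x|$. Lebesgue measure $\lambda$ is scaled so that $\lambda(K)=1$.

The CF map $T:K\to K$ is given by $T0=0$ and $Tx=\iota x-[\iota x]$ for $x\neq0$. For a string $s=a_1\dots a_n$, the \emph{cylinder} $C_s$ consists of the $x\in K$ with $T^{i-1}x\ne0$ and $[\iota T^{i-1}x]=a_i$ for $1\le i\le n$. The \emph{transfer operator} $L$ on $L^1(\lambda)$ is determined by $\int_E Lf\,d\lambda=\int_{T^{-1}E}f\,d\lambda$.

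\begin{defi}
Following \cite{LV}, we call $\Zee$:
\begin{itemize}
\item \emph{integral} if $|z|^2\in\Z$ for all $z\in\Zee$;
\item \emph{nicely invertible} if $\Orth\Zee=\Zee$;
\item \emph{norm-Euclidean} if $\rho<1$.
\end{itemize}
\end{defi}

These three properties are assumed throughout.

\begin{thm}\label{thm:main}
Let $\Zee$ be integral, nicely invertible, and norm-Euclidean. Then the following hold for some $\theta\in(0,1)$.
\begin{enumerate}
\item (Finite range.) There are sets $U_1,\dots,U_J\subset K$ such that every $T^{|s|}C_s$ equals one of them up to a null set.
\item There is a unique $T$-invariant probability measure of the form $d\mu=h\,d\lambda$, and $h$ is bounded away from $0$ and $\infty$. The system $(T,\mu)$ is exact. It is also continued fraction mixing: uniformly over strings $s$, measurable sets $E\subset K$, and $m\ge0$,
\[
\mu(C_s\cap T^{-|s|-m}E)=\mu(C_s)\mu(E)\bigl(1+O(\theta^m)\bigr).
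\]
\item On each piece of the partition generated by $U_1,\dots,U_J$, the density $h$ agrees almost everywhere with a function that is real-analytic on a neighborhood of the closure of that piece.
\item (Kuzmin-type theorem.) If $f:K\to\R$ is Lipschitz on each piece, then
\[
\Bigl\|L^nf-\Bigl(\int_Kf\,d\lambda\Bigr)h\Bigr\|_\infty=O_f(\theta^n).
\]
\end{enumerate}
\end{thm}

In (1), cylinders of measure zero are accounted for by allowing $U_j=\emptyset$. Theorem \ref{thm:main} contains \cite[Theorem 1.4]{LV}, where $\Zee$ must in addition be generated by its vectors of norm $1$ and be either ``3-remote'' or ``7-remote.'' The Kuzmin error bound there is a sum of non-negative terms, one of which has the form $c^{\sqrt n}$ with $c\in(0,1)$, so it follows from (4).

\subsection{Examples}

All nine examples of \cite[\S1.2]{LV} are covered, among them the Gaussian, Eisenstein, Hurwitz, and Cayley integers and $\Z^3$. The theorem also applies, with $\iota z=1/z$, to four norm-Euclidean orders that are set aside there because their units do not generate them. These are $\Z[\sqrt{-2}]$, $\Z[\frac{1+\sqrt{-7}}2]$, $\Z[\frac{1+\sqrt{-11}}2]$, and the third norm-Euclidean quaternion order. In these cases $\Orth$ is conjugation, which preserves the order.

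\subsection{Structure of the Paper and Notation}

Section \ref{sec:prelim} introduces the change of variable. Section \ref{sec:range} proves part (1) of Theorem \ref{thm:main} and the covering property, Section \ref{sec:main} proves parts (2) and (4), and Section \ref{sec:analytic} proves part (3). We write $|s|$ for the length of a string. Implied constants depend only on $\Zee$ and $\iota$ unless a subscript says otherwise.

\section{Preliminary Facts}\label{sec:prelim}

\subsection{Inverse Branches}

By integrality, $2z\cdot w=|z+w|^2-|z|^2-|w|^2$ is an integer for all $z,w\in\Zee$, and non-zero lattice points have norm at least $1$. We call the non-zero lattice points \emph{digits}. Only they can occur as $[\iota x]$ with $x\in K\setminus\{0\}$, since $|\iota x|>1$. For a digit $a$, the map
\[
g_a(y)=\iota^{-1}(y+a)
\]
is smooth on a neighborhood of $\overline K$. By \eqref{eq:inv} its derivative scales all lengths by $|y+a|^{-2}$, so its Jacobian is
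\[
\omega_a(y)=|y+a|^{-2d}.
\]
For $s=a_1\dots a_n$, put $g_s=g_{a_1}\circ\dots\circ g_{a_n}$ and $\omega_s=|\det Dg_s|$. Directly from the definitions, a point $y\in K$ satisfies
\begin{equation}\label{eq:chain}
y\in T^nC_s\iff g_{a_n}y,\ \ g_{a_{n-1}}g_{a_n}y,\ \dots,\ g_sy\ \text{ all lie in }K,
\end{equation}
and in that case $g_sy$ is its unique $T^n$-preimage in $C_s$.

\subsection{Facts about Forms}

A \emph{form} is a real polynomial
\[
P(x)=\alpha|x|^2-2b\cdot x+\gamma .
\]
Its \emph{discriminant} is $\Delta=|b|^2-\alpha\gamma$. It is \emph{integral} if $\alpha,\gamma\in\Z$ and $b\in\Zee$.

\begin{lemma}\label{lem:forms}
For a form $P$ and a digit $a$, the function $P^a(y)=|y+a|^2P(g_ay)$ is a form with the same discriminant and with leading coefficient $\gamma$. If $P$ is non-zero, so is $P^a$. If $P$ is integral, so is $P^a$.
\end{lemma}

\begin{proof}
We have $P^a(y)=\gamma|y+a|^2-2\Orth b\cdot(y+a)+\alpha$. Its coefficients are
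\[
\alpha'=\gamma,\qquad b'=\Orth b-\gamma a,\qquad \gamma'=\alpha-2\Orth b\cdot a+\gamma|a|^2,
\]
and each claim can be read off from these.
\end{proof}

\section{Finite Range and Covering}\label{sec:range}

\subsection{The Markov Partition}

We do not compute the images of $\partial K$. It is enough to cut $K$ along all integral forms of bounded size.

\begin{defi}\label{def:wall}
Let $R=4/(1-\rho^2)$. A \emph{wall} is a non-zero integral form that has $\Delta\le4$ and $|\alpha|\le R$ and vanishes somewhere on $\overline K$.
\end{defi}

The form $|x|^2$ is a wall. So is each form $|z|^2-2z\cdot x$ that defines a facet of $\overline K$: its discriminant is $|z|^2$, and vanishing at $x\in\overline K$ forces $|z|\le2|x|<2$.

\begin{lemma}\label{lem:walls}
There are finitely many walls. If $P$ is a wall and $a$ is a digit, then $P^a$ either is a wall or has no zero in $\overline K$.
\end{lemma}

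\begin{proof}
Let the wall $P$ vanish at $x\in\overline K$, and set $v=b-\alpha x$. The equation $P(x)=0$ gives $|v|^2=\Delta\le4$ and $\gamma=2v\cdot x+\alpha|x|^2$. Hence
\[
|b|\le2+R,\qquad|\gamma|\le4+\rho^2R=R.
\]
So $(\alpha,b,\gamma)$ lies in a bounded subset of $\Z\times\Zee\times\Z$, which proves the first claim. The second follows from $|\gamma|\le R$ and Lemma \ref{lem:forms}.
\end{proof}

Let $\Omega$ be the set of points of $K$ at which no wall vanishes. It is open in $\R^d$, has full measure in $K$, and omits $0$. Partition $\Omega$ into \emph{cells} by putting two points in the same cell when each wall has the same sign at both. There are finitely many cells, and each is a non-empty open set. They need not be connected.

\begin{lemma}\label{lem:markov}
For each cell $F$ and digit $a$, the set $g_aF$ either lies in one cell or is disjoint from $K$.
\end{lemma}

\begin{proof}
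Let $P$ be a wall. By Lemma \ref{lem:walls} and the connectedness of $\overline K$, the form $P^a$ has constant non-zero sign on $F$. So $P$ has constant non-zero sign on $g_aF$. If some facet form is negative there, then $g_aF$ misses $K$. Otherwise $g_aF$ lies in $K$, and hence in one cell.
\end{proof}

Put $U_s=\Omega\cap T^{|s|}C_s$. Applying Lemma \ref{lem:markov} successively along \eqref{eq:chain} gives:

\begin{cor}\label{cor:range}
Each $U_s$ is a union of cells, and $g_s$ maps each of these cells into a single cell.
\end{cor}

There are therefore finitely many distinct sets $U_s$, which proves Theorem \ref{thm:main}(1). From now on a \emph{piece} is an element of the partition of $\Omega$ that they generate. Each piece is a union of cells.

\subsection{The Covering Property}

\begin{prop}\label{prop:cover}
If $V\subset K$ has non-empty interior, then $T^nV=K$ for all large $n$.
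\end{prop}

\begin{proof}
A \emph{sector at $r$} is a set $\{r+tw:0<t<\tau,\ w\in W\}$, where $\tau>0$ and $W\subset\R^d\setminus\{0\}$ is open and non-empty. Let $S\subset K$ be such a sector. Then $r\in\overline K$, so $|r|<1$.

\emph{If $r=0$, then $TS=K$.} Indeed, $\iota S$ contains $t\cdot\iota W$ for all $t>1/\tau$. It therefore contains arbitrarily large balls, and so a whole tile.

\emph{If $r\ne0$, then $TS$ contains a sector at $\iota r-a$ for some digit $a$.} Let $p=\iota r$, and let $D$ be the derivative of $\iota^{-1}$ at $p$, which is invertible. In the open set $D^{-1}W$, choose a vector $v$ parallel to no facet of $\overline K$. For all small $t>0$ and all $w$ in a small ball about $v$,
\[
\iota^{-1}(p+tw)=r+t\bigl(Dw+O_{p,v}(t)\bigr)\in S.
\]
These points $p+tw$ form a connected sector $S'$ at $p$. Near $p$, the boundaries of the tiles lie in finitely many hyperplanes through $p$, each parallel to a facet. By the choice of $v$, we can shrink $S'$ so that it avoids these boundaries. It then lies in one tile $K+a$, and $TS\supset S'-a$.

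Now call a positive integer $m$ a \emph{denominator} of $r$ if the form $P(x)=m|x-r|^2$ is integral. For $r\neq0$, \eqref{eq:inv} gives
\[
P^a(y)=m|r|^2\,\bigl|y-(\iota r-a)\bigr|^2.
\]
By Lemma \ref{lem:forms}, the new apex $\iota r-a$ then has the smaller denominator $m|r|^2$.

The interior of $V$ contains a point $z/k$ with $z\in\Zee$ and $k$ a positive integer. This point has denominator $k^2$, and $V$ contains a sector at it. Denominators cannot decrease forever, so some $T^jV$ contains a sector at $0$, and $T^{j+1}V=K$. In particular $TK=K$, so $T^nV=K$ for all $n>j$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

The plan is to find a class of densities that $L$ preserves. By the covering property, after a fixed number of steps all densities in the class exceed a common positive constant. Subtracting that constant and rescaling returns us to the class, so the difference of any two densities decays geometrically.

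For a function $f$ on $\Omega$, let $L_sf=\omega_s\cdot(f\circ g_s)$ on $U_s$ and $L_sf=0$ on the rest of $\Omega$. For $s=a_1\dots a_n$, the chain rule and change of variables give
\begin{equation}\label{eq:Ls}
L_s=L_{a_n}\cdots L_{a_1},\qquad \int_EL_sf\,d\lambda=\int_{C_s\cap T^{-n}E}f\,d\lambda .
\end{equation}
Thus $L^n=\sum_{|s|=n}L_s$, and we use this formula to define $L^nf$ at every point of $\Omega$.

\subsection{Properties of the Jacobian}

Put $\kappa=2d/(1-\rho^2)$. Let $\Cone(t)$ be the set of functions $f:\Omega\to[0,\infty)$ such that
\[
f(x)\le e^{t\kappa|x-y|}f(y)\quad\text{whenever $x$ and $y$ lie in the same cell.}
\]
Such functions are continuous and bounded.

\begin{lemma}\label{lem:cone}
For $t\ge0$ and $|s|=n$, both $L_s$ and $L^n$ map $\Cone(1+t)$ into $\Cone(1+\rho^{2n}t)$.
\end{lemma}

\begin{proof}
Let $f\in\Cone(1+t)$, and let $x,y$ lie in a cell contained in $U_a$. Then $g_ax$ and $g_ay$ lie in a common cell, and $|x+a|,|y+a|\ge1/\rho>1$. Hence
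\[
|g_ax-g_ay|\le\rho^2|x-y|,\qquad
\frac{\omega_a(x)}{\omega_a(y)}\le(1+|x-y|)^{2d}\le e^{2d|x-y|}.
\]
On all other cells $L_af=0$. Since $\rho^2(1+t)\kappa+2d=(1+\rho^2t)\kappa$, we get $L_af\in\Cone(1+\rho^2t)$. Iterating proves the claim for $L_s$, and summing over $s$ gives the required inequality for $L^nf$. This sum has finite integral, so it is finite at some point of each cell, and hence everywhere.
\end{proof}

Let $\Dens=\{f\in\Cone(4):\int f\,d\lambda=1\}$. Then $1\in\Dens$ and $L\Dens\subset\Dens$. On one cell, the values of a function in $\Cone(4)$ differ by a factor of at most $\Lambda=e^{8\kappa}$. Consequently each $f\in\Dens$ satisfies
\begin{equation}\label{eq:bounds}
f\le H:=\frac{\Lambda}{\min_F\lambda(F)}\ \text{ on }\Omega,
\qquad f\ge\frac1\Lambda\ \text{ on some cell},
\end{equation}
where the minimum is over cells.

\subsection{Convergence of Densities}

\begin{prop}\label{prop:converge}
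There are $\theta\in(0,1)$ and $h\in\Dens$, with $Lh=h$ and $\inf h>0$, such that
\[
\sup_\Omega|L^nf-h|=O(\theta^n)\quad\text{uniformly for }f\in\Dens.
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:cover}, we can choose $N$ so that $\rho^{2N}\le1/3$ and $T^NF=K$ for every cell $F$. For each pair of cells $F,F'$, let $s$ consist of the first $N$ digits of a point of $F\cap T^{-N}F'$. Corollary \ref{cor:range} gives $F'\subset U_s$ and $g_sF'\subset F$. Since $L_s1\in\Cone(1)$, the positive function $\omega_s$ is bounded away from $0$ on $F'$. There are finitely many pairs, so one $\epsilon\in(0,1)$ satisfies $\omega_s\ge2\epsilon\Lambda$ on $F'$ for all of them.

Let $f\in\Dens$ and $u=L^Nf$. Take $F$ to be a cell on which $f\ge1/\Lambda$. On each $F'$, the chosen string gives $u\ge L_sf\ge2\epsilon$. Also $u\in\Cone(2)$ by Lemma \ref{lem:cone}. For $x,y$ in one cell and $q=e^{2\kappa|x-y|}\geq1$, we thus have
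\[
u(x)-\epsilon\le qu(y)-\epsilon\le q^2\bigl(u(y)-\epsilon\bigr),
\]
because the last two expressions differ by $(q-1)\bigl(qu(y)-(q+1)\epsilon\bigr)\ge0$. So $u-\epsilon\in\Cone(4)$, that is,
\[
L^Nf=\epsilon+(1-\epsilon)f_1\quad\text{with }f_1\in\Dens.
\]

The constant $\epsilon$ cancels in a difference. By induction, for $f,f'\in\Dens$ the function $L^n(f-f')$ is $(1-\epsilon)^{\lfloor n/N\rfloor}$ times a difference of two members of $\Dens$. By \eqref{eq:bounds},
\begin{equation}\label{eq:contract}
|L^nf-L^nf'|\le H(1-\epsilon)^{\lfloor n/N\rfloor}.
\end{equation}
Taking $f=1$ and $f'=L^m1$ shows that $L^n1$ converges uniformly to some $h\in\Dens$. The operator $L$ is positive and $L1\le H$, so $L$ respects uniform limits. Hence $Lh=h$, and $h=L^Nh\ge2\epsilon$. Finally, take $f'=h$ in \eqref{eq:contract} and $\theta=(1-\epsilon)^{1/N}$.
\end{proof}

\subsection{The Kuzmin Estimate, Mixing, and Exactness}

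\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (4)]
By Proposition \ref{prop:converge} and \eqref{eq:bounds}, $d\mu=h\,d\lambda$ is an invariant probability measure whose density is bounded away from $0$ and $\infty$.

\emph{The Kuzmin estimate.} Let $f$ have Lipschitz constant at most $\ell>0$ on each cell. Choose $c>0$ with $f+c\ge\ell$ on $\Omega$. Within a cell, $f(x)+c\le(1+|x-y|)(f(y)+c)$. So $f+c$ and $c$ are both positive multiples of members of $\Dens$. Apply Proposition \ref{prop:converge} to each and subtract to obtain (4).

\emph{Continued fraction mixing.} We may assume $\mu(C_s)>0$. By \eqref{eq:Ls} and Lemma \ref{lem:cone}, the function $f_s=L_sh/\mu(C_s)$ lies in $\Dens$. Therefore
\[
\frac{\mu(C_s\cap T^{-|s|-m}E)}{\mu(C_s)}=\int_EL^mf_s\,d\lambda=\mu(E)+O\bigl(\theta^m\lambda(E)\bigr),
\]
and $\lambda(E)\le\mu(E)/\inf h$.

\emph{Uniqueness and exactness.} Lipschitz functions are dense in $L^1(\lambda)$, and $L$ does not increase the $L^1$ norm. So (4) gives $L^nf\to(\int f\,d\lambda)h$ in $L^1$ for every integrable $f$. In particular, $h$ is the only invariant probability density. Now let $E$ be a tail set, so that $E=T^{-n}E_n$ with $E_n$ measurable for every $n$. Then $\mu(E_n)=\mu(E)$, and
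\[
\mu(E)=\int_{E_n}L^n(h1_E)\,d\lambda=\mu(E)\mu(E_n)+o(1)=\mu(E)^2+o(1).
\]
Hence $\mu(E)\in\{0,1\}$, which is exactness.
\end{proof}

\section{Proving the Density is Real-analytic}\label{sec:analytic}

We use Montel's theorem: a uniformly bounded sequence of holomorphic functions on an open subset of $\CC^d$ has a subsequence that converges locally uniformly to a holomorphic function. The next result gives Theorem \ref{thm:main}(3) and completes the proof.

\begin{thm}\label{thm:analytic}
There is $\delta>0$ such that, for each piece $B$, the function $h|_B$ extends holomorphically to $B_\delta=\{z\in\CC^d:\operatorname{dist}(z,B)<\delta\}$.
\end{thm}

\begin{proof}
Define forms $Q_s$ by starting with $1$ for the empty string and setting $Q_{sa}=(Q_s)^a$. Since $\omega_{sa}(y)=|y+a|^{-2d}\omega_s(g_ay)$, induction shows that
\[
Q_s>0\quad\text{and}\quad\omega_s=Q_s^{-d}\quad\text{on }U_s.
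\]
Let $x\in U_s$, and let $F$ be the cell of $x$. As $L_s1\in\Cone(1)$, the polynomial $Q_s/Q_s(x)$ takes values in $(0,\Lambda]$ on $F$. Because $F$ is bounded, open, and non-empty, $\sup_F|\cdot|$ is a norm on the finite-dimensional space of polynomials of degree at most $2$. There are finitely many cells, so the coefficients of $Q_s/Q_s(x)$ are bounded independently of $s$ and $x$. These polynomials are therefore uniformly Lipschitz on the ball of radius $2$ in $\CC^d$, and each equals $1$ at its point $x$. Hence one $\delta\in(0,1)$ gives $|Q_s(z)|\ge Q_s(x)/2$, and so
\begin{equation}\label{eq:complex}
|Q_s(z)^{-d}|\le2^d\omega_s(x),
\end{equation}
for all $s$, all $x\in U_s$, and all $z\in\CC^d$ with $|z-x|<\delta$.

Each $U_s$ either contains the piece $B$ or misses it. On $B$, the function $L^n1$ thus agrees with
\[
h_n(z)=\sum_{|s|=n,\ U_s\supset B}Q_s(z)^{-d}.
\]
By \eqref{eq:complex}, this series converges uniformly on the $\delta$-ball about each $x\in B$, and there $|h_n|\le2^dL^n1(x)\le2^dH$. So the $h_n$ are holomorphic and uniformly bounded on $B_\delta$. A subsequence converges to a holomorphic function on $B_\delta$, which equals $h$ on $B$ by Proposition \ref{prop:converge}.
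\end{proof}

\begin{remark}
The argument is not tied to Dirichlet regions. Let $K$ be any fundamental domain with $\rho<1$ whose closure is a convex polytope with facets defined by integral forms with $\alpha=0$. Choose $M\ge1$ so that these forms have discriminant at most $M^2$. In Definition \ref{def:wall}, require $\Delta\le M^2$ and take $R=2M/(1-\rho^2)$. The bounds in Lemma \ref{lem:walls} become $|b|\le M+R$ and $|\gamma|\le2M+\rho^2R=R$, and nothing else changes. For instance, Theorem \ref{thm:main} holds for the shifted Hurwitz CF on $[-0.5,0.5)\times[-0.49,0.51)$ pictured in \cite[Figure 1]{LV}, whose finite range property is a case of \cite[Theorem 3.1]{KST}.
\end{remark}

\end{document}
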